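# Transcendental dynamical degrees on Calabi–Yau varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical degrees of a rational self-map measure the growth of degrees of subvarieties under iteration. Bell, Diller and Jonsson showed that they can be transcendental on the projective plane, and further examples on rational varieties followed. On a Calabi–Yau variety, however, the first dynamical degree is always an algebraic integer.

We construct rational self-maps of a smooth projective Calabi–Yau threefold, defined over $\mathbb Q$ and of topological degree 4, whose second dynamical degree is transcendental. It follows that transcendental dynamical degrees occur in dimension $n$ and Kodaira dimension $\kappa\ge 0$ if and only if $n-\kappa\ge 3$.

## Introduction

**0.1.** Let $X$ be a smooth complex projective variety of dimension $n$ and $H$ an ample divisor on $X$. A dominant rational map $g:X\dashrightarrow X$ has *dynamical degrees*
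$$\lambda_p(g)=\lim_{k\to\infty}\big((g^k)^*H^p\cdot H^{n-p}\big)^{1/k},\qquad 0\le p\le n,$$
where the intersection number is computed on the graph of $g^k$. These limits exist and are birational invariants [DS]. They do not change when $g$ is lifted to a generically finite cover [DN]. For a morphism they are spectral radii of integer matrices, hence algebraic integers.

**0.2.** Suppose that $X$ is *Calabi–Yau*, meaning that $K_X$ is trivial and $H^i(X,\mathcal O_X)=0$ for $0<i<n$. Then $g$ multiplies the volume form by a constant and cannot contract a divisor. This forces $\lambda_1(g)$ to be an algebraic integer (see 5.1). Since $\lambda_0(g)$ and $\lambda_n(g)$ are integers, the first undecided case is $\lambda_2$ on a threefold.

**0.3.** Are all dynamical degrees algebraic on Calabi–Yau varieties, or more generally on varieties that are not uniruled? Bellon and Viallet [BV] had conjectured algebraicity for maps of projective space, and the following is known.

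(a) Algebraicity holds for birational maps of surfaces [DF] and for polynomial maps of the plane [FJ].

(b) Bell, Diller and Jonsson [BDJ] found a rational map of $\mathbb P^2$ with transcendental $\lambda_1$. With Krieger [BDJK] they obtained birational examples on $\mathbb P^n$ for $n\ge3$. Sugimoto [Su] gave a birational map of a projective space all of whose intermediate dynamical degrees are transcendental.

(c) A polynomial map of $\mathbb A^3$ with transcendental $\lambda_2$ appears in [Pol].

All these examples live on rational varieties. We know of no earlier example on a variety that is not uniruled.

**0.4.** We answer the question in the negative. Put $f(x)=x(x-1)(x-2)(x-3)$, and let $E$ be the elliptic curve with function field $\mathbb Q(x,\sqrt{f(x)})$. The quotient of $E^d$ by the even sign changes has a projective crepant resolution $X_d$, which is Calabi–Yau ([Bo] for $d=3$, [CH] in general). Its function field is
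$$\mathbb Q\big(x_1,\dots,x_d,\sqrt{f(x_1)\cdots f(x_d)}\big).$$

**Theorem.** *The Calabi–Yau threefold $X_3$ has dominant rational self-maps $g$, defined over $\mathbb Q$ and of topological degree $4$, for which $\lambda_2(g)$ is transcendental.*

**Corollary.** *Let $0\le\kappa\le n$. There is a smooth projective $n$-fold of Kodaira dimension $\kappa$ with a dominant rational self-map having a transcendental dynamical degree if and only if $n-\kappa\ge3$. For $\kappa=0$ and $n\geq 3$ one can take the Calabi–Yau variety $X_n$.*

**0.5.** Our maps are lifted from $(\mathbb P^1)^3$. They are built from translations in elliptic fibrations and a single multiplication by $-2$. We pull back a generic curve repeatedly and record its orders of contact with the branch divisor. At one triple point of that divisor, these orders evolve by a matrix whose two non-real eigenvalues give an irrational rotation. This leads to an equation for $\lambda_2$ that no algebraic number satisfies.

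The role of irrational rotations goes back to [F] and [HP]. Encoding a curve by its orders of contact is taken from [BDJK], where the ambient variety is toric. The main new difficulty is to exclude unexpected contacts for all iterates at once, although no continuous group is available to put things in general position. We do this with heights, by taking very large translations.

**0.6.** The maps are defined in §1. In §2 we describe the expected evolution of the orders of contact, and in §3 we prove that it is the actual one. The theorem is proved in §4 and the corollary in §5. The appendix contains the transcendence result that we need.

**0.7.** *Remark.* In dimension three the maps in the theorem cannot be birational (see 5.3). We do not decide whether birational examples exist on Calabi–Yau varieties of higher dimension.

## 1. Elliptic pencils and the maps

**1.1.** Put $\Sigma=\{0,1,2,3\}$. For $j\in\{1,2,3\}$ let
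$$r_j(x)=x^2(x-j)^2/f(x).$$
This function has degree two, with zeros $0,j$ and with poles at the other two points of $\Sigma$.

The *pencil of type $(j,k)$* on $\mathbb P^1\times\mathbb P^1$ is given by $t=r_j(x)r_k(y)$. It has bidegree $(2,2)$ and eight simple base points. These are the $(a,b)\in\Sigma^2$ for which exactly one of the conditions $a\in\{0,j\}$ and $b\in\{0,k\}$ holds. We will often use the following facts.

- The point $(0,0)$ is never a base point.
- Every other point of $\Sigma^2$ is a base point for some type.
- Different types have different sets of base points.

Blowing up the base points gives a relatively minimal elliptic surface $t:S\to\mathbb P^1$. The exceptional curves are sections, which we call *base sections*. The fibres $F_0$ and $F_\infty$ are cycles of four curves. Together they consist of the strict transforms of the eight lines $x=a$ and $y=b$ with $a,b\in\Sigma$. Their nodes are the remaining eight points of $\Sigma^2$. (On the Kummer surface these pencils give classical elliptic fibrations; see [O].)

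Write $\Sigma\setminus\{0,k\}=\{b,b'\}$ with $b<b'$. We take the base section $O$ over $(j,b)$ as zero section. Let $O'$ be the base section over $(j,b')$, and put $Q=2O'$ in the group of sections.

**1.2. Lemma.** *The section $Q$ meets the identity component $\mathbb G_m$ of each of $F_0$ and $F_\infty$ in a point of infinite order.*

*Proof.* The cross-ratios of $\Sigma$ are $4^{\pm1}$, $(-3)^{\pm1}$ and $(4/3)^{\pm1}$. The section $O'$ meets the identity component $x=j$ of $F_0$ in one of them.

Let $\iota$ be the product of the covering involutions of $r_j$ and $r_k$. It preserves $t$ and has finitely many fixed points on $S$, so it is the translation by a section of order two. Hence $Q=2\iota(O')$. Now $\iota(O')$ is the base section over $(0,b)$, and it meets the identity component $y=b$ of $F_\infty$ in a cross-ratio of $\Sigma$. ∎

**1.3.** We recall the Tate uniformization near $F_0$ or $F_\infty$ [DR, VII]. Put $\tau=t$ or $\tau=1/t$ accordingly. Number the components of the fibre cyclically by $\mathbb Z/4$, starting with the one that meets $O$. Over $\overline{\mathbb Q}((\tau))$ the generic fibre is $\mathbb G_m/q^{\mathbb Z}$, where $q$ has order $4$.

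Consider a point with parameter $u$ over a complete valued extension. Put
$$e=\operatorname{ord}\tau,\qquad p=(\operatorname{ord}u)/e\pmod 4 .$$
We call $p$ its *position*.

- If $p$ is an integer, the point reduces to a smooth point of component $p$. The residue of $u/\tau^p$ is a Möbius coordinate on that component.
- If $i<p<i+1$, it reduces to the node between components $i$ and $i+1$. There $\tau^{i+1}/u$ and $u/\tau^i$ are formal local equations of these two components. So the orders of contact with them are $e(i+1-p)$ and $e(p-i)$.

We will use the fibrewise maps
$$\phi:S\dashrightarrow S,\qquad P\mapsto mP+KQ,\qquad m\in\{1,-2\},\quad K\geq 1.$$
For $m=1$ this is an automorphism. For $m=-2$ it has degree 4, and it is an étale morphism outside the singular points of the fibres. The preimages of the point $u$ are the solutions $u'$ of
$$u'^{\,m}\equiv u\,c(\tau)^{-K}\pmod{q^{\mathbb Z}}. \tag{1.3.1}$$
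Here $c(\tau)$ is the parameter of $Q$. By 1.2 it is a unit, and $c(0)$ is not a root of unity.

**1.4. Definition.** Let $V=(\mathbb P^1)^3$, with coordinates $x,y,z$, and let $N$ be a positive integer. For $1\le i\le27$ let $\phi_i$ be the self-map of $V$ that acts as in 1.3, with $K=K_i$, on the following pair of coordinates and fixes the third coordinate.

| $i$ | pair | $K_i$ |
|---|---|---|
| $1,\dots,9$ | $(x,y)$ | $N^{49},N^{48},\dots,N^{41}$ |
| $10,\dots,18$ | $(x,z)$ | $N^{39},N^{38},\dots,N^{31}$ |
| $19,\dots,27$ | $(z,y)$ | $N^{61},N^{60},\dots,N^{53}$ |

In each row the type runs through $(1,1),(1,2),\dots,(3,3)$ in lexicographic order. We take $m=-2$ for $i=1$, and $m=1$ for all other $i$. With $\sigma(x,y,z)=(z,y,x)$ we set
$$g_N=\phi_1\circ\phi_2\circ\cdots\circ\phi_{27}\circ\sigma .$$
This map is defined over $\mathbb Q$ and has topological degree 4.

**1.5. Proposition.** *The map $g_N$ lifts to a rational self-map of $X_3$ over $\mathbb Q$.*

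*Proof.* In the situation of 1.1 let $D(x,y)$ be the denominator of $t$, so that $f(x)f(y)=tD^2$. The form $dx\wedge dy/D$ has divisor $-F_\infty$ on $S$. It is therefore the product of $dt$ and an invariant differential on the generic fibre, and $\phi$ multiplies it by $m$.

Consequently $g_N$ multiplies $(dx\wedge dy\wedge dz)^2/f(x)f(y)f(z)$ by 4. If $J$ is the Jacobian determinant of $g_N$, this says that
$$g_N^*\big(f(x)f(y)f(z)\big)=(J/2)^2f(x)f(y)f(z).$$
So $g_N^*$ extends to the function field of $X_3$. ∎

By 0.1 it remains to prove that $\lambda_2(g_N)$ is transcendental for suitable $N$.

**1.6.** We impose one divisibility condition on $N$. Let $Z$ be the finite set of singular points of the fibres, other than $F_0$ and $F_\infty$, of the pencil of type $(1,1)$. It lies in $U=(\mathbb P^1\setminus\Sigma)^2$.

Choose a prime $\mathfrak p$ of a number field over which the points of $Z$ are defined. We require that the nine surfaces $S$ and their translations by $Q$ have good reduction at $\mathfrak p$, and that $Z$ reduces into $U$. These translations permute the finite sets $S(\mathbb F_{\mathfrak p})$.

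*From now on $N$ is large and divisible by the orders of these nine permutations.* The successive preimages of a point of $Z$ under $\phi_2,\dots,\phi_9$ are then congruent to that point modulo $\mathfrak p$. In particular they all lie in $U$.

## 2. Orders of contact

**2.1.** Let $\Delta\subset V$ be the union of the twelve planes on which one coordinate takes a value in $\Sigma$. Valuations will be real valuations of $\overline{\mathbb Q}(x,y,z)$ that are trivial on $\overline{\mathbb Q}$.

If $v(x-a)>0$ for some $a\in\Sigma$, we call the coordinate $x$ *special* for $v$, with *label* $a$ and weight $w_x=v(x-a)$. Otherwise we put $w_x=0$. Doing the same for $y$ and $z$ gives the *weight* $w=(w_x,w_y,w_z)$ of $v$. Thus a weight is a nonnegative triple whose positive entries carry labels, which we write as subscripts.

We denote by $T$ the cone of weights all of whose labels are $0$. We denote by $R$ the finite set of weights with one or two entries equal to 1 and the others zero, with arbitrary labels.

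**2.2.** Let $\phi$ be one of the $\phi_i$. In general statements we call its pair of coordinates $(x,y)$. For a base section $s$ let $e_s\in R$ be the weight $(1,1,0)$, labelled by the base point of $s$. Note that $e_s\notin T$.

Let $v$ have weight $w$. If $x$ and $y$ are special and their labels form a base point, let $w^\circ$ be obtained from $w$ by subtracting $\min(w_x,w_y)$ from both $w_x$ and $w_y$. Otherwise put $w^\circ=w$. Then $w^\circ$ records the orders of $v$ along the strict transforms of the twelve planes in $S\times\mathbb P^1$.

Put $e=w^\circ_x+w^\circ_y$. If $e=0$, then $v(t)=0$. If $e>0$, the labelled pair $(w_x^\circ,w_y^\circ)$ amounts to a fibre $F_0$ or $F_\infty$, the number $e$ and a position $p$, as in 1.3.

The *expected preimages* of $w$ form the following list of $m^2$ weights.

- If $m=1$ or $e=0$, they are all equal to $w^\circ$.
- If $m=-2$ and $e>0$, we keep the fibre, $e$ and the third entry of $w^\circ$. We replace $p$ by $2-p/2$ and by $4-p/2$, each taken twice.

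By (1.3.1) these are the orders of contact of the actual preimages with the strict transforms of the planes.

**2.3.** For $\phi_1$ the components $0,1,2,3$ of $F_0$ are $x=1$, $y=0$, $x=0$, $y=1$. A weight $w\in T$ with $e>0$ has position $1+w_x/(w_x+w_y)$. Hence the expected preimages of any $w\in T$ are $w^+/2$ and $w^-/2$, each taken twice, where
$$w^+=(w_y,\,2w_x+w_y,\,2w_z)_{000},\qquad w^-=(w_y,\,2w_x+w_y,\,2w_z)_{110}.$$

The weight $w^+$ is not affected by $\phi_2,\dots,\phi_{27}$, and $\sigma$ turns it into
$$Mw=(2w_z,\;2w_x+w_y,\;w_y).$$
The weight $w^-$ is changed by $\phi_2$ into $(0,2w_x,2w_z)$. It then stays the same until $\phi_{20}$ subtracts the smaller of these two entries from both. The outcome depends on the sign of
$$\ell(w)=w_x-w_z .$$

The characteristic polynomial of $M$ is $(X-2)(X^2+X+2)$, and $\ell$ vanishes on the eigenvector $(1,2,1)$. So $u_k=\ell(M^kw)$ satisfies
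$$u_{k+2}=-u_{k+1}-2u_k. \tag{2.3.1}$$

**2.4.** Let $\mathcal M$ be the real Banach space of absolutely summable combinations of symbols $[w]$, where $w$ runs over the weights with $w_x+w_y+w_z=1$. We extend the notation by $[cw]=c[w]$ for $c\ge0$.

By a *curve* we mean a morphism $\gamma:C\to V_{\mathbb C}$ from a smooth projective complex curve, possibly disconnected, no component of which maps into a hypersurface defined over $\overline{\mathbb Q}$. Each point $P\in C$ induces a valuation, with some weight $w(P)$. We put
$$\mu(\gamma)=\sum_{P\in C}[w(P)]\in\mathcal M.$$
The pull-back $\phi^*\gamma$ is the curve obtained by normalizing $C$ in the generic fibre of $\phi$.

The group $\operatorname{NS}(S)$ has a basis consisting of the two rulings $H_x,H_y$ and the base sections. For $D\in\operatorname{NS}(S)$ we define a continuous functional $\langle D,\cdot\rangle$ on $\mathcal M$, linear in $D$, by
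$$\langle H_x,[w]\rangle=\frac{w_x}4,\qquad \langle H_y,[w]\rangle=\frac{w_y}4,\qquad \langle s,[w]\rangle=\begin{cases}\min(w_x,w_y)&\text{if $x,y$ have the labels of $s$,}\\0&\text{otherwise.}\end{cases}$$
Then $\langle D,\mu(\gamma)\rangle$ is the intersection number $\gamma\cdot D$, computed on $S\times\mathbb P^1$.

Finally we define bounded operators on $\mathcal M$ by
$$\Phi^{\rm loc}[w]=\sum_{w'}[w'],\qquad \Phi[w]=\Phi^{\rm loc}[w]+\sum_s\langle\phi(s),[w]\rangle\,[e_s].$$
Here $w'$ runs through the expected preimages of $w$, and $\phi(s)$ is the section $ms+KQ$.

**2.5. Definition.** A *step* for $\phi$ is a pair of valuations $v,v'$ with $v=v'\circ\phi^*$. It is *regular* if one of the following holds.

(i) The centre of $v'$ on $S\times\mathbb P^1$ is not contained in $s\times\mathbb P^1$ for any base section $s$.

(ii) The valuation $v'$ is a multiple of $\operatorname{ord}_{s\times\mathbb P^1}$ for some base section $s$.

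In case (i) the weight of $v'$ is an expected preimage of the weight of $v$. In case (ii) it is a multiple of $e_s$, while the expected preimages are zero.

**2.6. Proposition.** *Suppose that every point of $\phi^*\gamma$ gives a regular step. Then $\mu(\phi^*\gamma)=\Phi\,\mu(\gamma)$.*

*Proof.* The branch of $\gamma$ at a point has $m^2$ preimages as a Puiseux arc. A point of $\phi^*\gamma$ with ramification index $d$ accounts for $d$ of them, each carrying $1/d$ of its weight. So 2.2 and regularity give
$$\mu(\phi^*\gamma)=\Phi^{\rm loc}\mu(\gamma)+\sum_s(\phi^*\gamma\cdot s)\,[e_s].$$
The map $\phi$ is étale along $s$ and maps $s$ isomorphically onto $\phi(s)$. Hence $\phi^*\gamma\cdot s=\gamma\cdot\phi(s)$. ∎

## 3. All steps are regular

**3.1.** A *path* is a sequence of valuations obtained by taking successive steps for $\phi_1,\dots,\phi_{27}$, then applying $\sigma$, and repeating. We call one such cycle a *round*, and we refer to its steps by their numbers $1,\dots,27$.

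**Theorem.** *Let $N$ be as in 1.6 and sufficiently large. If a path starts from a multiple of $\operatorname{ord}_D$, where $D$ is a prime divisor of $V_{\overline{\mathbb Q}}$, then all its steps are regular.*

The proof occupies the rest of this section. Asymptotic notation refers to $N\to\infty$ and is uniform in the path. We write $h$ for the absolute logarithmic height on $\mathbb P^1(\overline{\mathbb Q})$.

**3.2.** The residue fields along a path form a tower of finite extensions. At any moment we may choose a $\overline{\mathbb Q}$-valued place of the current residue field and extend it to all later ones. We may prescribe its value on one transcendental element.

Once a place is chosen, each function $\varphi$ has a *value* $\bar\varphi\in\mathbb P^1(\overline{\mathbb Q})$. On each projective model we also get a closed point in the centre of the valuation. A step is regular as soon as this point, for $v'$, lies on no base section.

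If $\bar x,\bar y\notin\Sigma$, the definition of $t$ gives
$$h(\bar t)\ge 2\,|h(\bar x)-h(\bar y)|-O(1). \tag{3.2.1}$$

If $v$ has integral position, its *parameter* $\xi$ is the value of the coordinate that varies along the corresponding component. If its position lies in $\frac12+\mathbb Z$, at the node $(a,b)$, its parameter is the value of $(x-a)/(y-b)$.

A step is a *reset* if $m=1$ and the labels of $v$ form a base point with $w_x\ne w_y$. The centre of $v$ on $S$ is then one of finitely many smooth points of $F_0\cup F_\infty$.

**3.3. Lemma.** *Consider a step in which $v$ and $v'$ have parameters $\xi$ and $\xi'$.*

*(i) If $K=o(h(\xi))$, then $h(\xi')\sim h(\xi)$. The one exception is that $h(\xi')\sim h(\xi)/2$ when $m=-2$ and $v'$ has integral position.*

*(ii) If the step is a reset, or if $m=1$ and $N\le h(\xi)=o(K)$, then $h(\xi')\asymp K$.*

*In both cases the step is regular. So is every step in which $v'$ has non-integral position.*

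*Proof.* Up to a Möbius transformation from a fixed finite set, the parameter is the value of $u/\tau^p$ for integral $p$, and of $u^2/\tau^{2p}$ for half-integral $p$. Under our hypotheses this value is neither $0$ nor $\infty$. The estimates follow from (1.3.1), because $h(c(0)^K)\asymp K$.

At an integral position, a parameter of large height does not belong to a base section. At a non-integral position the centre on $S$ is a node, and no section passes through a node. ∎

**3.4. Lemma.** *Suppose that $v(t)=0$, that $h(\bar t)\ge N^{30}$, and that $h(\bar x),h(\bar y)\le N h(\bar t)$. Then the step is regular, $x$ and $y$ are not special for $v'$, and their new values satisfy*
$$h(\bar x')\sim h(\bar y')\asymp K^2h(\bar t).$$
*Moreover $h(t^*(\bar x',\bar y'))\asymp h(\bar x')$ if $t^*$ defines a pencil of another type on the same pair.*

*Proof.* For a quasi-finite morphism $\pi$ of quasi-projective varieties, the heights satisfy $h(P)+1\asymp h(\pi(P))+1$. Outside finitely many fibres, each of $x$, $y$ and a Weierstrass $x$-coordinate gives, together with $t$, a quasi-finite map on $S$.

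By [Si, Theorems A and B], the fibrewise canonical height $\hat h$ differs from the naive Weierstrass height by $O(h(t)+1)$. Also $\hat h(Q_t)\asymp h(t)$ when $h(t)$ is large, since $Q$ has infinite order. So on the fibre over $\bar t$ we have
$$\hat h(P)+h(\bar t)\asymp h(x(P))+h(\bar t)\asymp h(y(P))+h(\bar t).$$

Let $P$ and $P'$ be the closed points of $S$ given by $v$ and $v'$. Then $mP'=P-KQ_{\bar t}$ and $\hat h(P)=O(Nh(\bar t))$. Since $K\ge N^{31}$, the triangle inequality for $\hat h^{1/2}$ gives $\hat h(P')\asymp K^2h(\bar t)$. The same estimate follows for $h(\bar x')$ and $h(\bar y')$. In particular $P'\in U$, and (3.2.1) gives $h(\bar x')\sim h(\bar y')$.

Some base point of $t$ is not a base point of $t^*$. So $t^*$ has a zero or a pole on each smooth fibre of $t$, and is not constant there. Hence $(t,t^*)$ is quasi-finite on the part of $U$ covered by smooth fibres. As $h(\bar t)=o(h(\bar x'))$, the last assertion follows. ∎

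**3.5. Definition.** A valuation on a path, together with a place, is *safe* in each of the following three situations.

(A) It satisfies the hypotheses of 3.4 for the next step. The value of the third coordinate has height at most $Nh(\bar t)$. That coordinate is either special or has its value outside $\Sigma$.

(B) It stands at the start of a round and has exactly one special coordinate, which is $x$ or $y$. Let $h_1$ be the height of the value of the other one of $x,y$, and let $h_2=h(\bar z)$. We require one of the conditions
$$\text{(B1)}\quad h_1\ge N^{80},\ \ \tfrac34h_1\le h_2\le 2h_1;\qquad\qquad \text{(B2)}\quad h_1\ge N^{52},\ \ N^{40}\le h_2\le N^{50}.$$

(C) It stands at the start of a round. Its weight $w$ lies in $T$, has three positive entries, and satisfies $\ell(M^kw)\neq0$ for all $k\ge0$.

**3.6. Proposition.** *From a safe valuation, every continuation of the path reaches another safe valuation within three rounds, by a nonempty sequence of regular steps.*

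Definition 3.5 contains no implied constants. So one value of $N$ serves for all repetitions of the proposition, and every step after a safe valuation is regular.

*Proof. Case (A).* Let $i$ be the number of the next step. By 3.4 this step is regular. Afterwards the two coordinates involved have asymptotically equal heights, which are at least $N^{91}$. The height of the third coordinate is negligible in comparison.

If $i\ne9,18$, the following step acts on the same two coordinates with another pencil. (For $i=27$ this is because of $\sigma$.) By 3.4 we are again in (A).

If $i=9$ or $18$ and the third coordinate is not special, we are in (A) by (3.2.1). If it is special, then 3.3(i) covers the rest of the round, which ends in (B1).

*Case (C).* Step 1 gives a multiple of $w^+$ or of $w^-$. With $w^+$ all positions in the round are non-integral, and we end in (C).

With $w^-$, step 2 is a reset and gives $h(\bar x)\asymp N^{48}$. This persists through step 18 by 3.3(i). Step 19 takes place at a node. Step 20 is a reset, because $w_x\ne w_z$. It gives one of $y,z$ a value of height $\asymp N^{60}$, which persists through step 27. After $\sigma$ we are in (B2).

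*Case (B).* Lemma 3.3(i) applies to step 1. There are three possible outcomes.

*The new position is integral.* After step 9, the one of $x,y$ that is not special has height $\sim h_1/2$. Under both (B1) and (B2) we have $|h_1/2-h_2|\asymp h_1$. If $y$ is special, (3.2.1) shows that we are in (A) before step 10. If $x$ is special, steps 10 to 18 keep $h(\bar z)\sim h_2$, and we are in (A) before step 19.

*The new position is half-integral, with labels other than $(0,0)$.* The parameter has height $\sim h_1$ until the first of steps $2,\dots,9$ for which the labels form a base point. There $\bar t^{\pm1}$ is a fixed multiple of the parameter, so we are in (A).

*The new position is half-integral, with labels $(0,0)$.* Steps 2 to 9 take place at a node. In steps 10 to 27 the parameter is $\bar z$. Under (B1) its height stays $\sim h_2$. Under (B2) it stays $\sim h_2$ through step 18, becomes $\asymp N^{61}$ in step 19 by 3.3(ii), and then stays so.

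The next round therefore starts with a multiple of $(0,1,1)\in T$ and with $h(\bar x)\ge N^{60}$. Step 1 gives a multiple of $(1,1,2)_{110}$ or of $(1,1,2)_{000}$, with a parameter of height $\sim h(\bar x)$. With labels $110$ we are in (A) before step 2. With labels $000$ all steps take place at nodes, and the round ends with a multiple of $(2,1,1)$. For this weight $u_0=u_1=1$ in (2.3.1), so all $u_k$ are odd. We are in (C). ∎

**3.7.** *Proof of Theorem 3.1.* We call a valuation *monomial* if it is a monomial valuation with respect to the planes of $\Delta$ at the generic point of a stratum. We first look at two kinds of steps.

(1) *Let $v$ be a multiple of $\operatorname{ord}_D$, where $D$ is a prime divisor of $S\times\mathbb P^1$ other than the twelve planes.* If $\phi\times\mathrm{id}$ is an étale morphism at the generic point of the centre of $v'$, then $v'$ is of the same kind. The step is regular. Moreover $v'$ either belongs to a prime divisor of $V$ outside $\Delta$, or is monomial with weight a multiple of some $e_s$.

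Otherwise we are in step 1, and the centre of $v'$ lies in $\{P\}\times\mathbb P^1$ for some $P\in Z$. The residue of $z$ is then transcendental, since a divisor $z=\mathrm{const}$ is its own only preimage. By 1.6, steps 1 to 9 are regular and keep $(\bar x,\bar y)$ in $U$. Choosing $\bar z$ of sufficiently large height, we are in (A) before step 10.

(2) *Let $v$ be monomial, and suppose that its labels on the pair do not form a base point.* Then $v'$ is monomial and the step is regular. This is clear if $e=0$. If $e>0$, the initial forms of $\tau$, of $u$ and of a local coordinate in the third direction are algebraically independent. By (1.3.1) the same holds with $u'$ in place of $u$.

Now suppose that a round starts with a divisor of $V$ outside $\Delta$, or with a monomial valuation whose weight lies in $T\cup\mathbb R_{>0}R$. This is true for the first round. A monomial valuation with such a weight always falls under (1) or (2), and the set of these weights is preserved by all steps except possibly step 1.

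By induction on the rounds and by 3.6, it is therefore enough to treat the case where step 1 produces a monomial valuation of weight $w'\notin T\cup\mathbb R_{>0}R$. We show that regular steps then lead to a safe valuation.

By 2.2 and 2.3, $w'$ is a multiple of $(1,3,0)$, of $(3,1,0)$, of $(1,1,2)$, or of $w^-$ for some $w\in T$. Up to scaling this leaves four cases.

(a) *We have $w'_x=w'_y>0$ and $w'_z>0$, and the labels of $x,y$ are not $(0,0)$.* The valuation stays monomial until these labels form a base point. There $t$ has transcendental residue, and a suitable place gives (A).

(b) *The entries $w'_x,w'_y$ are positive and distinct, their labels are not $(0,0)$, and $w'_z=0$.* One of steps $2,\dots,9$ is a reset, and 3.3(i) covers the later ones. The residue of $z$ is transcendental, so we may take $h(\bar z)\ge N^{80}$. By 3.3(i) and (3.2.1) we reach (A) before step 10 or step 19.

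(c) *We have $w'=w^-$, with $w_x,w_z$ positive and distinct.* If $w_y>0$, the argument for case (C) of 3.6 leads to (B2). If $w_y=0$, the valuation stays monomial through step 19. We then choose $h(\bar x)\asymp N^{48}$, and the same argument applies from step 20 on.

(d) *Either $w'=w^-$ with $w_x=w_z>0$ and $w_y>0$, or $w'=(1,1,2)_{00a}$ with $a\ne0$.* The function
$$\frac{y-1}{(x-1)z},\qquad\text{respectively}\qquad\frac{z-a}{xy},$$
has valuation zero and transcendental residue $\rho$. A reset occurs in step 2, respectively in one of steps $10,\dots,18$. After it the residue of $x$ is a constant, and $y,z$ have equal positive weights with labels other than $(0,0)$. By 3.3 all steps through step 18 are regular, and $\bar x\notin\Sigma$.

Each step preserves its own function $t$. So after the reset, the ratio of the local equations in $y$ and $z$ has as residue a nonzero constant times $\rho^{\pm1}$, and this remains true through step 18. Steps at a node multiply this ratio by constants. One of steps $19,\dots,27$ has the labels of $z,y$ as a base point. There $t$ has transcendental residue, and a suitable place gives (A). ∎

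## 4. The second dynamical degree

**4.1.** Let $H$ be the class of tridegree $(1,1,1)$ on $V$. Let $\gamma_0$ be the intersection of two members of $|H|$ whose coefficients are algebraically independent over $\mathbb Q$. This curve avoids every subvariety of codimension two defined over $\overline{\mathbb Q}$. So its points induce trivial valuations or valuations as in 3.1. The vector $\mu_0=\mu(\gamma_0)$ gives coefficient 2 to each of the twelve weights with a single entry 1.

Let $\gamma_k$ be the pull-back of $\gamma_0$ by $g_N^k$, and put
$$G=\sigma\,\Phi_{27}\cdots\Phi_1,\qquad G^{\rm loc}=\sigma\,\Phi^{\rm loc}_{27}\cdots\Phi^{\rm loc}_1 .$$
By 2.6 and 3.1 we have $\mu(\gamma_k)=G^k\mu_0$. Since $\Delta$ has class $4H$, this gives
$$(g_N^k)^*H^2\cdot H=\gamma_k\cdot H=\tfrac14\|G^k\mu_0\|. \tag{4.1.1}$$

Let $\mathcal M_0$ be the closed span of the $[w]$ with $w\in T\cup R$. It is preserved by $G^{\rm loc}$. Indeed, if two entries are still positive after step 27, their labels form a base point for none of the nine types, so these labels are $(0,0)$.

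For $i\ge2$ the operator $\Phi_i^{\rm loc}$ either fixes or kills each weight $e_s$, on any pair. Hence:

(4.1.2) *The operator $G-G^{\rm loc}$ takes its values in the span of $R\setminus T$.*

From now on we regard $G$ as an operator on $\mathcal M_0$. For a vector $\beta$ and a functional $\theta$, we write $\beta\otimes\theta$ for the operator $\mu\mapsto\theta(\mu)\beta$.

**4.2.** Let $F=2H_x+2H_y-\sum_s s$ be the class of a fibre of $S$. By Shioda's description of the classes of sections [Sh, §8], the class of $ms+KQ$ is $aK^2F+O(K)$. Here $2a>0$ is the Mordell–Weil height of $Q$.

For the $i$-th pencil put $\beta_i=\sum_s[e_s]$ and $\theta_i=\langle F,\cdot\rangle$. In the notation of 2.2 we have $\theta_i[w]=e/2\ge0$. In operator norm we get
$$\Phi_i=a_iK_i^2\big(\beta_i\otimes\theta_i+o(1)\big).$$
Put $\beta=\sigma\beta_{27}$ and $\theta=\theta_1$. Consecutive pencils either act on different pairs or have different sets of eight base points. So all $\theta_{i+1}(\beta_i)$ are positive, and so is $\theta(\beta)$. Therefore
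$$G=\Pi\,\big(\beta\otimes\theta+o(1)\big),\qquad \Pi\asymp K_1^2\cdots K_{27}^2 .$$

We use the stability of an isolated simple eigenvalue [K, IV.3]. A real operator close to $\beta\otimes\theta$ has a simple real eigenvalue close to $\theta(\beta)$. Its right and left eigenvectors can be taken close to $\beta$ and $\theta$, and the rest of its spectrum is close to 0.

Let $\lambda$ be this dominant eigenvalue of $G$, with right eigenvector $\mu$ close to $\beta$. Since $\theta(\mu_0)>0$, the vectors $\lambda^{-k}G^k\mu_0$ converge to a positive multiple of $\mu$. With 4.1 we obtain the following.

**Proposition.** *We have $\lambda_2(g_N)=\lambda$, and this number tends to infinity with $N$. All coefficients of $\mu$ are nonnegative.*

**4.3. Lemma.** *For $w\in T$ we have*
$$G[w]=[Mw]+\Lambda(w)+|\ell(w)|\,\eta .$$
*Here $\Lambda$ is a linear map from $\mathbb R^3$ to the span of $R$, and $\eta$ lies in that span. Both are defined over $\mathbb Q$. Moreover $\eta=\Pi'(\beta+o(1))$ with $0<\Pi'=o(\Pi)$.*

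*Proof.* We follow $w^+$ and $w^-$ as in 2.3. Every functional $\langle D,\cdot\rangle$ that occurs is linear in $w$, except in step 20. Indeed, the only earlier minimum is $\min(w_y,2w_x+w_y)=w_y$, in step 2.

In step 20 the minimum is $w_x+w_z-|\ell(w)|$. Let $y_1$ and $z_0$ be the unit weights of the planes $y=1$ and $z=0$. The local term arising from $w^-$ is
$$\ell(w)\big([y_1]-[z_0]\big)+|\ell(w)|\big([y_1]+[z_0]\big). \tag{4.3.1}$$
The functional $\theta_{20}$ takes the value $|\ell(w)|$ on $(0,2w_x,2w_z)$. So after step 20 the total coefficient of $|\ell(w)|$ is $a_{20}K_{20}^2(\beta_{20}+o(1))$. Applying $\sigma\Phi_{27}\cdots\Phi_{21}$ gives $\eta$, with $\Pi'\asymp K_{20}^2\cdots K_{27}^2$. ∎

**4.4. Proposition.** *There are finitely many rational weights $w_j\in T$ and nonnegative numbers $\nu_j\in\mathbb Q(\lambda)$ such that*
$$\lambda=\sum_j\nu_j\sum_{k\ge0}|\ell(M^kw_j)|\,\lambda^{-k}. \tag{4.4.1}$$

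*Proof.* Let $L$ be the functional with $L[w]=|\ell(w)|$ for $w\in T$, and $L[w]=0$ otherwise. Write $\mu_T$ for the part of $\mu$ supported on $T$. By (4.1.2),
$$\lambda\mu_T=(G^{\rm loc}\mu)_T. \tag{4.4.2}$$

We first check that $L(\mu)>0$. The point $(1,0)$ is a base point of type $(3,3)$. So $\beta$, and hence $\mu$, has a positive coefficient at the weight $(1,1,0)$ with labels $(1,0)$. For $\phi_1$ this weight has position $1/2$. It has an expected preimage of position $7/4$, which is a multiple of $(3,1,0)\in T$. By (4.4.2), $\mu$ has a positive coefficient at $(0,1,3)\in T$, where $\ell\ne0$. We rescale $\mu$ so that $L(\mu)=1$.

Put $G_0=G-\eta\otimes L$, so that
$$(\lambda-G_0)\mu=\eta .$$
By 4.3 we also have $G_0=\Pi(\beta\otimes\theta+o(1))$. Let $\lambda'$ be its dominant eigenvalue, with left eigenvector $\theta'$ close to $\theta$. Then
$$(\lambda-\lambda')\,\theta'(\mu)=\theta'(\eta)=\Pi'(\theta(\beta)+o(1))\neq0 .$$
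So $\lambda\ne\lambda'$. The rest of the spectrum of $G_0$ is $o(\Pi)$, and therefore $\lambda-G_0$ is invertible.

Define a continuous linear surjection
$$\pi:\mathcal M_0\to\mathbb R^3\oplus\mathbb R^{R\setminus T}$$
by sending $[w]$ to $w$ for $w\in T$, and to the corresponding basis vector for $w\in R\setminus T$. By 4.3 we have $\pi G_0=A\pi$ for a rational matrix $A$. Then $\lambda-A$ is surjective, hence invertible. It follows that
$$\pi(\mu)=(\lambda-A)^{-1}\pi(\eta)$$
has coordinates in $\mathbb Q(\lambda)$. In particular this field contains $\ell(\mu_T)$ and the coefficients $\mu_\rho$ of $\mu$ at the weights $\rho\in R\setminus T$.

Let $x_0$ be the unit weight of the plane $x=0$, and put $M_*[w]=[Mw]$. By (4.3.1) and (4.4.2) we have $\lambda\mu_T=M_*\mu_T+\nu$, where
$$\nu=\big(1-\ell(\mu_T)\big)[x_0]+\sum_{\rho\in R\setminus T}\mu_\rho\,\big(G^{\rm loc}[\rho]\big)_T .$$
Since $\ell(\mu_T)\le L(\mu)=1$, this is a finite sum $\sum_j\nu_j[w_j]$ of the required kind. The operator $M_*$ has norm $2<\lambda$. Hence
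$$\mu_T=\sum_{k\ge0}\lambda^{-k-1}M_*^k\nu ,$$
and applying $L$ gives (4.4.1). ∎

**4.5.** *Proof of Theorem 0.4.* Put $\alpha=(-1+\sqrt{-7})/2$. By (2.3.1) there are $c_j\in\mathbb Q(\alpha)$ with $\ell(M^kw_j)=\operatorname{Re}(c_j\alpha^k)$ for all $k$. So (4.4.1) becomes
$$\lambda=\sum_{k\ge0}\sum_j\big|\operatorname{Re}(\nu_jc_j\,\zeta^k)\big|,\qquad \zeta=\alpha/\lambda .$$
Not all $\nu_jc_j$ vanish, and $|\zeta|<1$. The number $\zeta/\bar\zeta=(-3-\sqrt{-7})/4$ is not an algebraic integer, so it is not a root of unity.

If $\lambda$ were algebraic, the right-hand side would be transcendental by Theorem A1. Hence $\lambda=\lambda_2(g_N)$ is transcendental. The lift of $g_N$ in 1.5 has the same dynamical degrees. ∎

**4.6.** *Remark.* On no smooth projective model of $X_3$ does the lifted map $g$ satisfy $(g^k)^*=(g^*)^k$ on $H^4$ for all $k$, since $\lambda_2(g)$ would then be algebraic. The same applies to every iterate of $g$.

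## 5. Other dimensions and Kodaira dimensions

**5.1.** The following fact is well known.

**Lemma.** *Let $Y$ be a $\mathbb Q$-factorial terminal projective variety with torsion canonical class. Then $\lambda_1(g)$ is an algebraic integer for every dominant rational self-map $g$ of $Y$.*

*Proof.* The map $g$ multiplies a nowhere vanishing pluricanonical form by a constant. Let a prime divisor $D\subset Y$ map onto a divisor $D'$ over $Y$, with ramification index $d$. Comparing orders of this form gives $1=a(D)=d\,a(D')$, where $a$ denotes the log discrepancy. Since $Y$ is terminal, $D'$ is not exceptional.

So $g$ contracts no divisor. Hence $(g^k)^*=(g^*)^k$ on the lattice of Weil divisors modulo numerical equivalence, and $\lambda_1(g)$ is the spectral radius of an integer matrix. ∎

**5.2.** *Proof of Corollary 0.4.* We use the product formula of [DN]. If $g$ preserves a fibration $\pi$ and induces $g'$ on its base, then
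$$\lambda_p(g)=\max_j\lambda_j(g')\,\lambda_{p-j}(g|\pi),$$
where the $\lambda_i(g|\pi)$ are the relative dynamical degrees.

Suppose that $d=n-\kappa\ge3$. As in 1.5, the map $g_N\times\mathrm{id}$ on $(\mathbb P^1)^d$ lifts to $X_d$. Take the product of this lift with the identity of $C^\kappa$, where $C$ is a curve of genus two. The resulting self-map of $X_d\times C^\kappa$ has $\lambda_{n-1}=\lambda_2(g_N)$, because $\lambda_3(g_N)=4<\lambda_2(g_N)$.

Suppose that $n-\kappa\le2$. Every dominant rational self-map $g$ induces an automorphism of finite order on the base of the Iitaka fibration [NZ, Theorem A]. After passing to an iterate we may assume that this automorphism is the identity. Each $\lambda_p(g)$ is then a dynamical degree of the restriction of $g$ to a very general fibre. This fibre has Kodaira dimension zero and dimension at most two. Its extreme dynamical degrees are integers. If it is a surface, then 5.1 applies to its minimal model. So all $\lambda_p(g)$ are algebraic integers. ∎

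**5.3.** *Remark.* A threefold of Kodaira dimension zero has a minimal model as in 5.1. For a birational self-map $g$ we have $\lambda_2(g)=\lambda_1(g^{-1})$. So all its dynamical degrees are algebraic integers, and non-invertibility is necessary in Theorem 0.4.

## Appendix

**A1. Theorem.** *Let $\zeta$ be an algebraic number such that $0<|\zeta|<1$ and $\zeta/\bar\zeta$ is not a root of unity. Let $c_1,\dots,c_r$, with $r\ge1$, be nonzero algebraic numbers. Then*
$$\Omega=\sum_{k\ge0}\sum_{j=1}^r|\operatorname{Re}(c_j\zeta^k)|$$
*is transcendental.*

Closely related statements are proved in [BDJ, §3] and [BDJK]; see also [LOW], and [SW] for a single sequence. We need a version with no condition on the arguments of the $c_j$, so we give a proof. As in [BDJ] and [BDJK], it combines continued fractions, positivity and an inequality of Evertse.

**A2.** We use that inequality in the following form; see [E, Theorem 2] and [EG, Proposition 6.2.1].

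*Fix a number field of degree $d$ inside $\mathbb C$, a finite set $\mathcal S$ of its places containing the archimedean ones, an integer $n\ge0$ and $\varepsilon>0$. There is a constant $C$ with the following property. Let $x_0$ be an $\mathcal S$-integer and $x_1,\dots,x_n$ be $\mathcal S$-units, such that no nonempty subsum of $x_0+\dots+x_n$ vanishes. Then*
$$\log|x_0+\dots+x_n|\ \ge\ \log\max_i|x_i|-d\,h(x_0)-\varepsilon\sum_i h(x_i)-C .$$
*The term $d\,h(x_0)$ can be omitted if $x_0$ is also an $\mathcal S$-unit.*

**A3.** Put $\psi(z)=\sum_j|\operatorname{Re}(c_jz)|$ and $a_k=\psi(\zeta^k)$. Then $a_k=\operatorname{Re}(b_k\zeta^k)$, where $b_k$ is one of the finitely many numbers $\sum_j\pm c_j$.

Write $\zeta=|\zeta|e^{2\pi i\vartheta}$; the number $\vartheta$ is irrational. Let $q$ be a large denominator of a convergent of $\vartheta$, so that $\operatorname{Re}\zeta^q>0$. Put
$$\delta_k=a_{k+2q}-(\zeta^q+\bar\zeta^q)\,a_{k+q}+|\zeta|^{2q}a_k ,\qquad J=\{k\geq 0:\delta_k\ne0\}.$$
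Expanding gives
$$\delta_k=\operatorname{Re}\big((b_{k+2q}-b_{k+q})\,\zeta^{k+2q}+(b_k-b_{k+q})\,\zeta^{k+q}\bar\zeta^q\big). \tag{A3.1}$$

**Lemma.** *All $\delta_k$ are nonnegative. The set $J$ is infinite, and it has at most $4r$ elements among any $q$ consecutive integers.*

*Proof.* With $z_1=\zeta^{k+2q}$ and $z_2=|\zeta|^{2q}\zeta^k$ we have
$$\delta_k=\psi(z_1)+\psi(z_2)-\psi(z_1+z_2)\geq 0 .$$
The inequality is strict exactly when one of the $2r$ rays $\operatorname{Re}(c_jz)=0$ lies strictly between $z_1$ and $z_2$. This means that $k\vartheta$ lies in one of $2r$ open arcs of length $2\|q\vartheta\|$ in $\mathbb R/\mathbb Z$, which happens infinitely often.

For $q$ consecutive values of $k$, the points $k\vartheta$ are more than $\|q\vartheta\|$ apart. So each arc contains at most two of them. ∎

**A4.** *Proof of Theorem A1.* Suppose that $\Omega$ is algebraic. Put $W(n)=\sum_{k\ge n}\delta_k$, which is positive by A3. We have
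$$W(0)=(1-\zeta^q)(1-\bar\zeta^q)\,\Omega-\sum_{k<2q}a_k+(\zeta^q+\bar\zeta^q)\sum_{k<q}a_k .$$
So $W(n)$ is a sum of $O(n+q)$ monomials in $\zeta,\bar\zeta$ of degree $O(n+q)$, with coefficients in a fixed finite set of algebraic numbers.

Choose a number field and a set $\mathcal S$, independent of $q$, such that $\zeta$, $\bar\zeta$ and all these nonzero coefficients are $\mathcal S$-units. We include the coefficients in (A3.1). Then $W(n)$ is an $\mathcal S$-integer of height $O(n+q)$.

Liouville's inequality gives $W(n)\ge e^{-O(n+q)}$, while $\delta_k=O(|\zeta|^k)$. So there is an integer $C_1$, independent of $q$, such that
$$J\cap[n,C_1n]\ne\emptyset\qquad\text{for all }n\ge q. \tag{A4.1}$$

Fix a positive integer $B$, to be chosen below, and let $q\to\infty$. Write
$$W(Bq)=x_0+x_1+\dots+x_n .$$
Here $x_0=W(0)$. The other $x_i$ are the nonzero monomials obtained by expanding $-\delta_k$ as in (A3.1), for $k\in J$ with $k<Bq$. There are at most $16rB$ of them. Each is an $\mathcal S$-unit of height $O(Bq)$ and of absolute value $\asymp|\zeta|^{k+2q}$. We call $k$ its *index*.

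Split this sum into minimal vanishing subsums and a remainder with no vanishing subsum. We apply A2 to the remainder, and to each minimal vanishing subsum with one term removed. The bounds $h(x_0)=O(q)$ and $|x_0|\ge e^{-O(q)}$ do not depend on $B$, and $\varepsilon$ is arbitrary. So there is a positive integer $C_2$, independent of $B$, such that the following hold for large $q$.

(i) All indices in the remainder exceed $(B-C_2)q$. Indeed, its sum is $W(Bq)=O(|\zeta|^{Bq})$.

(ii) All indices in a minimal vanishing subsum containing $x_0$ are less than $C_2q$. Indeed, each of its terms has absolute value at least $|x_0|e^{-O(q)}$.

(iii) In any other minimal vanishing subsum, the indices differ by $o(q)$. Indeed, the ratios of the absolute values of its terms are $e^{o(q)}$.

Take $B=C_1(C_2+1)+C_2+2$. By (A4.1) there is $k^*\in J$ with
$$(C_2+1)q\le k^*\le C_1(C_2+1)q .$$
Let $J^*\subset J$ be the maximal chain through $k^*$ whose consecutive elements differ by at most $q/(5r)$. By A3 it has at most $4r$ elements, so its diameter is less than $q$.

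By (i) and (ii), every term with index in $J^*$ lies in a subsum as in (iii). For large $q$ such a subsum contains only terms with index in $J^*$. Hence $\sum_{k\in J^*}\delta_k=0$. This is impossible, because all these $\delta_k$ are positive. ∎
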